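\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{{\mathrm{id}}}
\newcommand{\ev}{{\mathrm{ev}}}
\newcommand{\tr}{\mathrm{t}}
\newcommand{\tensProj}{\widehat{\otimes}}
\newcommand{\tensPre}{\overline{\otimes}_Y}
\newcommand{\weakStar}{weak${}^*$}
\newcommand{\Bdd}{{\mathcal{L}}}
\newcommand{\Approx}{{\mathcal{A}}}

\title[Module preduals of $\Bdd(X,Y)$]{Module preduals of spaces of operators by restriction to rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gardella and Thiel showed that, for Banach spaces $X\neq\{0\}$ and $Y$, the preduals of $\Bdd(X,Y)$ compatible with the right action of $\Bdd(X)$ are parametrized by the preduals of $Y$.
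We give a one-page proof that uses no biduals.
A compatible predual restricts to a predual on a copy of $Y$ made of rank-one operators, and it contains the predual that this restriction induces.
Since nested preduals coincide, the theorem follows.
We also recover the accompanying norm equalities and the description by projections.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be Banach spaces.
A predual $F\subseteq Y^*$ of $Y$, isometric or not, gives rise to a predual $X\tensPre F$ of $\Bdd(X,Y)$, namely the canonical image of the projective tensor product $X\tensProj F$ in $\Bdd(X,Y)^*$.
For this predual, right multiplication by any element of $\Bdd(X)$ is \weakStar{} continuous.
One says that $\Bdd(X,Y)$ becomes a right dual $\Bdd(X)$-module.

Daws showed that $\Bdd(X)$ is a dual Banach algebra in only one way if $X$ is reflexive and has the approximation property; see \cite[Theorem~4.4]{Daw07}.
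Gardella and Thiel removed the second hypothesis by classifying the module preduals of $\Bdd(X,Y)$ for arbitrary $X$ and $Y$.
The purpose of this note is to simplify the proof of their classification, \cite[Theorem~A]{GT}:

\begin{thmx}[Gardella--Thiel; see Theorem~\ref{thm:preduals}]
\label{thm:A}
If $X\neq\{0\}$, then $F\mapsto X\tensPre F$ is a bijection from the set of preduals of $Y$ onto the set of preduals for which $\Bdd(X,Y)$ is a right dual $\Bdd(X)$-module.
\end{thmx}

The proof in \cite{GT}, which is the only earlier one we know, converts preduals into projections on biduals.
It classifies the module projections $\Bdd(X,Y)^{**}\to\Bdd(X,Y)$ with the help of a map $\Bdd(X,Y)^{**}\to\Bdd(X,Y^{**})$, and determines which of them have \weakStar{} closed kernel.
It then identifies the resulting preduals with the spaces $X\tensPre F$, whose norming constants are computed by separate tensor norm estimates.

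We instead write down the inverse map.
Embed $Y$ in $\Bdd(X,Y)$ as the multiples $x_0^*(\cdot)y$ of a fixed functional, and restrict a module predual $G$ to this subspace.
The restriction $F$ is a predual of $Y$, and the module property says that $G$ contains $X\tensPre F$.
One predual cannot properly contain another, so $G=X\tensPre F$.
Neither construction increases the norming constant, and hence both preserve it.
This argument occupies Section~\ref{sec:preduals}.

The detailed version of the theorem, \cite[Theorem~5.5]{GT}, also lists three classes of projections.
We obtain it in full as Theorem~\ref{thm:full}.
Here the order of \cite{GT} is reversed: the relevant projections on $\Bdd(X,Y)^{**}$ are classified as a consequence of Theorem~\ref{thm:A}.

The ingredients have precedents.
The rank-one identities \eqref{eq:basic} appear in the proof of \cite[Lemma~4.4]{GT}, where they are applied to projections, and our Lemma~\ref{lma:q} is a condensed form of that computation.
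Recovering a module from the part cut out by an idempotent is a familiar idea from Morita theory.
The incomparability of preduals is folklore; see \cite[Section~2]{DHSW}.
Combining it with a supply of explicit \weakStar{} continuous functionals is an established way to prove uniqueness of a predual, used by Davidson and Wright, \cite[Theorem~3.3]{DW}, and by Thiel, \cite[Theorem~3.9]{Thi}.
Our contribution is to carry out the whole classification in this way.

No result from these papers is assumed.
We use the Hahn--Banach and open mapping theorems, the fact that an operator between Banach spaces is an isomorphism if its transpose is, and the isometric identification
\begin{equation}
\label{eq:tensor}
(X\tensProj F)^*=\Bdd(X,F^*),\qquad \langle S,x\otimes f\rangle=(Sx)(f),
\end{equation}
valid for all Banach spaces $X$ and $F$; see \cite[Section~2.2]{Rya}.

\subsection*{Notation}

Scalars are real or complex.
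The bounded operators from $X$ to $Y$ form the space $\Bdd(X,Y)$, and $\Approx(X)$ is the norm closure of the finite-rank operators in $\Bdd(X)=\Bdd(X,X)$.
For $T\in\Bdd(X,Y)$, $x\in X$ and $a\in\Bdd(X)$, we put $\ev_x(T)=Tx$ and $R_a(T)=Ta=T\circ a$.
Transposes are marked with a superscript~$\tr$.
Each Banach space is viewed as a subspace of its bidual, and $a$ acts on $\Bdd(X,Y)^{**}$ by $R_a^{\tr\tr}$.
Projections are always bounded.

\section{Preliminaries}

\begin{dfn}
\label{dfn:predual}
Let $Z$ be a Banach space.
For a closed subspace $F\subseteq Z^*$, define the contraction $\delta_F\colon Z\to F^*$ by $\delta_F(z)(f)=f(z)$.
We call $F$ a (concrete) \emph{predual} of $Z$ if $\delta_F$ is bijective.
Its \emph{norming constant} is then $c(F)=\|\delta_F^{-1}\|$.
The predual is \emph{isometric} if $\delta_F$ is an isometry, that is, if $c(F)\leq 1$.
\end{dfn}

\begin{dfn}
Let $A$ be $\Approx(X)$ or $\Bdd(X)$.
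A predual $G$ of $\Bdd(X,Y)$ is \emph{$A$-invariant} if $g\circ R_a\in G$ whenever $g\in G$ and $a\in A$.
The \weakStar{} continuous functionals are exactly the elements of $G$.
Thus invariance means that $R_a$ is \weakStar{} continuous for all $a\in A$, or, in the language of \cite{GT}, that $\Bdd(X,Y)$ is a \emph{right dual $A$-module}.
\end{dfn}

\begin{lma}
\label{lma:nested}
If $F\subseteq G$ are preduals of a Banach space $Z$, then $F=G$.
\end{lma}
\begin{proof}
Every element of $G^*$ has the form $\delta_G(z)$.
If it vanishes on $F$, then $\delta_F(z)=0$, and so $z=0$.
By Hahn--Banach, the closed subspace $F$ is all of $G$.
\end{proof}

\section{Preduals of \texorpdfstring{$\Bdd(X,Y)$}{L(X,Y)}}
\label{sec:preduals}

In this section we prove Theorem~\ref{thm:A}, with one lemma for each direction of the correspondence.
From now on, $X$ and $Y$ are Banach spaces and $X\neq\{0\}$.

\begin{pgr}
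Fix $x_0\in X$ and $x_0^*\in X^*$ of norm one with $x_0^*(x_0)=1$.
Define an isometry $\Theta\colon Y\to\Bdd(X,Y)$, and operators $\theta_x\in\Approx(X)$ for $x\in X$, by
\[
\Theta(y)=x_0^*(\cdot)\,y,\qquad \theta_x=x_0^*(\cdot)\,x.
\]
Directly from the definitions,
\begin{equation}
\label{eq:basic}
\ev_x\circ\Theta=x_0^*(x)\,\id_Y,\qquad
\Theta\circ\ev_x=R_{\theta_x},\qquad
\ev_x\circ R_a=\ev_{ax}.
\end{equation}
For a closed subspace $F\subseteq Y^*$, let $X\tensPre F$ be the image of the contraction
\[
\beta\colon X\tensProj F\to\Bdd(X,Y)^*,\qquad \beta(x\otimes f)=f\circ\ev_x.
\]
For a subspace $G\subseteq\Bdd(X,Y)^*$, set $G|_Y=\{g\circ\Theta : g\in G\}\subseteq Y^*$.
\end{pgr}

\begin{lma}
\label{lma:up}
Let $F$ be a predual of $Y$.
Then $X\tensPre F$ is an $\Bdd(X)$-invariant predual of $\Bdd(X,Y)$, with $c(X\tensPre F)\leq c(F)$ and $(X\tensPre F)|_Y=F$.
\end{lma}
\begin{proof}
Let $H$ be the closed linear span of the functionals $f\circ\ev_x$, for $f\in F$ and $x\in X$, and view $\beta$ as a map into $H$.
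It has dense range, so $\beta^\tr\colon H^*\to\Bdd(X,F^*)$ is injective.
Using \eqref{eq:tensor} and evaluating on simple tensors, we find
\[
\beta^\tr(\delta_H(T))=\delta_F\circ T \qquad\text{for } T\in\Bdd(X,Y).
\]
The map $T\mapsto\delta_F\circ T$ is a bijection onto $\Bdd(X,F^*)$.
Hence $\beta^\tr$ is bijective, and then so is $\delta_H$.
It follows that $\beta$ is an isomorphism onto $H$, and that $X\tensPre F=H$ is a predual.
From $\delta_H^{-1}(\varphi)=\delta_F^{-1}\circ\beta^\tr(\varphi)$ we get $c(H)\leq c(F)$.

By \eqref{eq:basic}, we have $(f\circ\ev_x)\circ R_a=f\circ\ev_{ax}$ and $(f\circ\ev_x)\circ\Theta=x_0^*(x)f$.
Since $H$ and $F$ are closed, the first equation shows that $H$ is $\Bdd(X)$-invariant, and the second that $H|_Y=F$.
\end{proof}

\begin{lma}
\label{lma:down}
Let $G$ be an $\Approx(X)$-invariant predual of $\Bdd(X,Y)$.
Then $F=G|_Y$ is a predual of $Y$, with $c(F)\leq c(G)$ and $X\tensPre F=G$.
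\end{lma}
\begin{proof}
Let $f=g\circ\Theta\in F$, with $g\in G$.
By \eqref{eq:basic} and invariance,
\begin{equation}
\label{eq:key}
f\circ\ev_x=g\circ R_{\theta_x}\in G \qquad\text{for all } x\in X.
\end{equation}
Every $f\in Y^*$ satisfies $f=(f\circ\ev_{x_0})\circ\Theta$.
Therefore $F=\{f\in Y^* : f\circ\ev_{x_0}\in G\}$, which is closed.

If $\delta_F(y)=0$, then $\delta_G(\Theta(y))=0$, and so $y=0$.
Thus $\delta_F$ is injective.
Given $\varphi\in F^*$, the functional $g\mapsto\varphi(g\circ\Theta)$ on $G$ has norm at most $\|\varphi\|$.
It therefore equals $\delta_G(T)$ for an operator $T$ with $\|T\|\leq c(G)\|\varphi\|$.
Taking $g=f\circ\ev_{x_0}$ gives $\varphi(f)=f(Tx_0)$ for all $f\in F$, that is, $\varphi=\delta_F(Tx_0)$.
So $F$ is a predual and $c(F)\leq c(G)$.

Now $X\tensPre F$ is a predual by Lemma~\ref{lma:up}, and it is contained in $G$ by \eqref{eq:key}.
By Lemma~\ref{lma:nested}, it equals $G$.
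\end{proof}

\begin{thm}
\label{thm:preduals}
The map $F\mapsto X\tensPre F$ is a bijection from the preduals of $Y$ onto the $\Approx(X)$-invariant preduals of $\Bdd(X,Y)$, with inverse $G\mapsto G|_Y$.
Each $\Approx(X)$-invariant predual is $\Bdd(X)$-invariant, and $c(X\tensPre F)=c(F)$.
\end{thm}
\begin{proof}
By Lemmas~\ref{lma:up} and~\ref{lma:down}, the two maps are mutually inverse and neither increases $c$.
Hence both preserve $c$.
Each $X\tensPre F$ is $\Bdd(X)$-invariant by Lemma~\ref{lma:up}.
\end{proof}

This proves Theorem~\ref{thm:A}.
It also yields the improvement of Daws's theorem obtained in \cite{GT}.

\begin{cor}
If $Y$ is reflexive, then $\Bdd(X,Y)$ has exactly one $\Approx(X)$-invariant predual, namely $X\tensPre Y^*$, and this predual is isometric.
\end{cor}
\begin{proof}
The isometric predual $Y^*$ is the only predual of $Y$, by Lemma~\ref{lma:nested}.
\end{proof}

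\section{The associated projections}
\label{sec:proj}

We now translate Theorem~\ref{thm:preduals} into the language of projections, which gives the remaining assertions of \cite[Theorem~5.5]{GT}.
We begin with the standard dictionary.

\begin{pgr}
\label{pgr:dictionary}
Let $Z$ be a Banach space.
By Hahn--Banach, $F\mapsto F^\perp$ is a bijection from the closed subspaces of $Z^*$ onto the \weakStar{} closed subspaces of $Z^{**}$, and restriction $Z^{**}\to F^*$ maps closed unit ball onto closed unit ball.
This restriction map extends $\delta_F$ and has kernel $F^\perp$.
Thus $F$ is a predual exactly when $Z^{**}=Z\oplus F^\perp$, and the projection onto $Z$ along $F^\perp$ is then
\[
\pi_F(z^{**})=\delta_F^{-1}(z^{**}|_F).
\]
Consequently, $F\mapsto\pi_F$ is a bijection from the preduals of $Z$ onto the projections $Z^{**}\to Z$ with \weakStar{} closed kernel, and $\|\pi_F\|=c(F)$.
For $R\in\Bdd(Z)$, we have
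\[
R^\tr(F)\subseteq F
\iff R^{\tr\tr}(F^\perp)\subseteq F^\perp
\iff \pi_F\circ R^{\tr\tr}=R\circ\pi_F.
\]
The first equivalence is Hahn--Banach, and the second holds because $R^{\tr\tr}$ extends $R$.
\end{pgr}

\begin{dfn}
Let $\pi\colon Y^{**}\to Y$ be a projection.
As in \cite{GT}, we consider the maps $q_\pi\colon\Bdd(X,Y^{**})\to\Bdd(X,Y)$ and $r_\pi\colon\Bdd(X,Y)^{**}\to\Bdd(X,Y)$ given by
\[
q_\pi(T)x=\pi(Tx),\qquad r_\pi(\Phi)x=\pi(\ev_x^{\tr\tr}(\Phi)).
\]
The \weakStar{} topology on $\Bdd(X,Y^{**})$ is the one coming from $X\tensProj Y^*$.
\end{dfn}

\begin{lma}
\label{lma:q}
The map $\pi\mapsto q_\pi$ is a norm-preserving bijection from the projections $Y^{**}\to Y$ onto the right $\Approx(X)$-module projections $\Bdd(X,Y^{**})\to\Bdd(X,Y)$.
Each $q_\pi$ is a right $\Bdd(X)$-module map, and $\ker q_\pi$ is \weakStar{} closed exactly when $\ker\pi$ is.
\end{lma}
\begin{proof}
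We also use $\Theta$, $\ev_x$ and \eqref{eq:basic} with $Y^{**}$ in place of $Y$.
These maps are \weakStar{} continuous, being the transposes of $x\otimes f\mapsto x_0^*(x)f$ and $f\mapsto x\otimes f$.

Clearly $q_\pi$ is a right $\Bdd(X)$-module projection of norm at most $\|\pi\|$.
Since $q_\pi\circ\Theta=\Theta\circ\pi$ and $\Theta$ is isometric, $q_\pi$ determines $\pi$, and $\|\pi\|\leq\|q_\pi\|$.
The claim about kernels follows from
\[
\ker\pi=\Theta^{-1}(\ker q_\pi),\qquad \ker q_\pi=\bigcap_{x\in X}\ev_x^{-1}(\ker\pi).
\]
Finally, let $q$ be a right $\Approx(X)$-module projection.
By \eqref{eq:basic}, $\pi=\ev_{x_0}\circ q\circ\Theta$ is a projection $Y^{**}\to Y$, and $\pi(Tx)=q(T\theta_x)x_0=q(T)\theta_xx_0=q(T)x$.
So $q=q_\pi$.
\end{proof}

\begin{thm}
\label{thm:full}
As $F$ runs through the preduals of $Y$, the objects $X\tensPre F$, $\pi_F$, $r_{\pi_F}$ and $q_{\pi_F}$ run bijectively through the following sets, respectively:
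\begin{enumerate}
\item[(i)]
the preduals for which $\Bdd(X,Y)$ is a right dual $\Approx(X)$-module;
\item[(ii)]
the projections $Y^{**}\to Y$ whose kernel is \weakStar{} closed;
\item[(iii)]
the right $\Approx(X)$-module projections $\Bdd(X,Y)^{**}\to\Bdd(X,Y)$ whose kernel is \weakStar{} closed;
\item[(iv)]
the right $\Approx(X)$-module projections $\Bdd(X,Y^{**})\to\Bdd(X,Y)$ whose kernel is \weakStar{} closed.
\end{enumerate}
The sets in \textup{(i)}, \textup{(iii)} and \textup{(iv)} do not change if $\Approx(X)$ is replaced by $\Bdd(X)$.
Moreover,
\[
c(F)=c(X\tensPre F)=\|\pi_F\|=\|r_{\pi_F}\|=\|q_{\pi_F}\|.
\]
In particular, isometric preduals correspond to each other and to contractive projections.
\end{thm}
\begin{proof}
The assertions about (i) and (ii) are Theorem~\ref{thm:preduals} and Paragraph~\ref{pgr:dictionary}.
Those about (iv) then follow from Lemma~\ref{lma:q}.

Apply Paragraph~\ref{pgr:dictionary} with $Z=\Bdd(X,Y)$ and $R=R_a$.
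It shows that $G\mapsto\pi_G$ is a bijection from (i) onto (iii), for either algebra, and that $\|\pi_G\|=c(G)$.
It only remains to see that $\pi_G=r_{\pi_F}$ for $G=X\tensPre F$.
Given $\Phi\in\Bdd(X,Y)^{**}$, $x\in X$ and $f\in F$, we have $f\circ\ev_x\in G$, and hence
\[
f\big(\pi_G(\Phi)x\big)
=\Phi(f\circ\ev_x)
=\ev_x^{\tr\tr}(\Phi)(f)
=f\big(\pi_F(\ev_x^{\tr\tr}(\Phi))\big).
\]
As $F$ separates the points of $Y$, we conclude that $\pi_G(\Phi)x=r_{\pi_F}(\Phi)x$.
\end{proof}

\begin{rmk}
Gardella and Thiel also classify module projections $\Bdd(X,Y)^{**}\to\Bdd(X,Y)$ with arbitrary kernel; see \cite[Theorem~B]{GT}.
We did not need this result.
It follows by running the proof of Lemma~\ref{lma:q} on $\Bdd(X,Y)^{**}$, with $r_\pi$, $\Theta^{\tr\tr}$ and $\ev_x^{\tr\tr}$ as the maps defined on biduals, since the identities \eqref{eq:basic} pass to bitransposes.
This is essentially their own argument.
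\end{rmk}

\end{document}
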